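# A SHORT PROOF FOR THE RECOVERY OF A VOCAL TRACT FROM THE ABSOLUTE PRESSURE AT THE LIPS

Claude

*Autonomous unpublished manuscript*

**Abstract**: Aktosun, Machuca, and Sacks showed that the absolute sound pressure at the lips determines the radius of the vocal tract when the slope of the radius at the lips is nonnegative. For a negative slope they obtained $M$ candidates, one for each eligible resonance. A short self-contained proof of their theorem is given, including the reconstruction formulas and the admissibility criterion. It rests on a Wronskian identity, an explicit substitution, and a contour integral, and it assumes no oscillation theory or inverse spectral theory. The proof also shows that only the first of the $M$ candidates can be admissible. Hence the absolute pressure and the sign of the slope at the lips always determine the radius.

**Mathematics Subject Classification:** 34A55, 35R30, 76Q05

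**Keywords:** Vocal tract, Jost function, Eligible resonances, Gel'fand-Levitan equation

**Short title:** A short proof for the vocal-tract problem

## 1. INTRODUCTION

While a vowel is spoken, the vocal tract acts as a tube of fixed shape, with the glottis at $x=0$ and the lips at $x=\ell$. Let $r(x)$ be its radius, $c$ the sound speed, and $\mu$ the air density. In the model of [1,2], the pressure $P(k,x)$ at wavenumber $k>0$ solves

$$[r(x)^2P'(k,x)]'+k^2r(x)^2P(k,x)=0,\qquad x\in(0,\ell),\tag{1.1}$$

$$P'(k,0)=-\frac{ic\mu k}{\pi r(0)^2},\qquad P'(k,\ell)=-\Big[ik+\frac{r'(\ell)}{r(\ell)}\Big]P(k,\ell).\tag{1.2}$$

These conditions describe a unit volume velocity at the glottis and an outgoing wave at the lips. We work with the same radii as in [2].

**Definition 1.1** *Class $\mathcal A$ consists of the positive functions $r$ on $[0,\ell]$ having an absolutely continuous derivative there.*

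The inverse problem is to find $r\in\mathcal A$ from $|P(k,\ell)|$ for $k>0$, with $\ell$, $c$, and $\mu$ known. Aktosun [1] solved it when an associated Schrödinger operator has no bound states. Aktosun, Machuca, and Sacks [2] removed that restriction. Their main result, Theorem 4.3 of [2], reconstructs $r$ uniquely if $r'(\ell)\ge0$ and constructs $M$ candidates for $r$ if $r'(\ell)<0$. Propositions 4.4 and 4.5 of [2] add that the candidates are distinct and decide which ones are admissible. A different condition at the lips is studied in [4].

The argument in [2] uses oscillation theory to count bound states and the Gel'fand-Levitan theory [7] for the reconstruction. It also relies on the theory of eligible resonances and support-preserving Darboux transformations from [3]. We prove the three results of [2] just listed without any of these. Beyond elementary facts on linear differential equations, we need only the theorems of Cauchy, Plancherel, and Paley-Wiener.

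The main simplification is to use the positivity of $r$ at the start. It makes one real function, $D(\beta)$ in (3.1), increasing for $\beta\ge 0$. This counts the bound states and also singles out the correct candidate, because no imaginary resonance can be closer to the origin than the bound state. The resulting fact that at most one of the $M$ candidates is admissible does not appear in [2].

The individual techniques have a history.

- The substitution in Proposition 3.3 is the double commutation formula [7–9]. Its use to exchange bound states and resonances of compactly supported potentials is found in [3,11]; see also [10].
- A related monotonicity argument comparing bound states with imaginary resonances appears in [6].
- Deriving the integral equations of inverse scattering by Fourier analysis and contour integration is classical [5].

In Section 2 we express the pressure through the Jost function. In Section 3 we locate the zeros of that function and show how to reflect one of them across the real axis. Section 4 contains the main result, Theorem 4.2, and Section 5 gives an example.

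## 2. THE DIRECT PROBLEM

We write $\mathbf C^+$ for the open upper half plane, a prime for $d/dx$, an overdot for $d/dk$, and an asterisk for complex conjugation. A *pair* $(q,\alpha)$ consists of a real integrable function $q$ vanishing for $x>\ell$ and a real number $\alpha$, which is $-\cot\theta$ in the notation of [2]. The equation

$$\psi''+k^2\psi=q(x)\,\psi,\qquad x>0,\tag{2.1}$$

has the *regular solution* $\varphi(k,x)$, with $\varphi(k,0)=1$ and $\varphi'(k,0)=\alpha$, and the *Jost solution* $f(k,x)$, equal to $e^{ikx}$ for $x\ge\ell$. Both are entire in $k$. The solution $\varphi$ is even in $k$, and it is real when $k^2$ is real. The *Jost function* is

$$F(k):=i\,[f\varphi'-f'\varphi]=e^{ik\ell}\,[k\,\varphi(k,\ell)+i\,\varphi'(k,\ell)].\tag{2.2}$$

Its zeros in $\mathbf C^+$ are the *bound states*.

For real $k$ we have $F(-k)=-F(k)^*$. Since $\varphi(k,\ell)$ and $\varphi'(k,\ell)$ cannot both vanish, $F(k)\neq0$ for real $k\ne0$. If $F(0)=0$, then $\dot F(0)=\varphi(0,\ell)\ne0$. Thus $k/F(k)$ has no real poles.

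We use the two identities

$$2k\,\varphi(k,x)=F(k)f(-k,x)-F(-k)f(k,x),\tag{2.3}$$

$$\varphi'(k_1,x)\varphi(k_2,x)-\varphi(k_1,x)\varphi'(k_2,x)=(k_2^2-k_1^2)\int_0^x dy\,\varphi(k_1,y)\varphi(k_2,y).\tag{2.4}$$

The first follows by comparing values and derivatives at $x=\ell$, and the second by differentiation.

Variation of parameters in (2.1) and Gronwall's inequality give the usual estimates for fixed $x$ and large $|k|$:

$$\varphi(k,x)=\cos kx+O\big(e^{|\operatorname{Im}k|x}/|k|\big),\qquad \varphi'(k,x)=-k\sin kx+O\big(e^{|\operatorname{Im}k|x}\big),\tag{2.5}$$

$$f(k,x)=e^{ikx}[1+O(1/k)],\qquad F(k)=k+O(1),\qquad \operatorname{Im}k\ge0.\tag{2.6}$$

To a radius $r\in\mathcal A$ we attach the pair with $q=r''/r$ on $(0,\ell)$ and $\alpha=r'(0)/r(0)$. The next proposition is known from [1,2].

**Proposition 2.1** *Let $r\in\mathcal A$ and $P_\infty:=c\mu/[\pi r(0)r(\ell)]$. Then (1.1)–(1.2) has a unique solution, and*

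$$|P(k,\ell)|=\frac{P_\infty\,k}{|F(k)|},\qquad \lim_{k\to+\infty}|P(k,\ell)|=P_\infty,\tag{2.7}$$

$$r(x)=\sqrt{\frac{c\mu}{\pi P_\infty\,\varphi(0,\ell)}}\;\varphi(0,x),\qquad x\in[0,\ell].\tag{2.8}$$

*Conversely, given $P_\infty>0$ and a pair with $\varphi(0,x)>0$ on $[0,\ell]$, formula (2.8) defines a radius in $\mathcal A$ that has this pair and satisfies (2.7).*

PROOF: For $\psi=rP$, the problem (1.1)–(1.2) becomes (2.1) with

$$\psi'(\ell)=-ik\,\psi(\ell),\qquad \psi'(0)-\alpha\,\psi(0)=-\frac{ic\mu k}{\pi r(0)}.$$

The first condition gives $\psi=Cf(-k,x)$. By (2.2), the second then reads $iC\,F(-k)=-ic\mu k/[\pi r(0)]$. This and (2.6) yield (2.7).

The functions $r(x)/r(0)$ and $\varphi(0,x)$ solve the same initial-value problem, which gives (2.8). For the converse, (2.8) implies $r''=qr$, $r'(0)=\alpha\,r(0)$, and $\pi r(0)r(\ell)P_\infty=c\mu$. ∎

## 3. THE ZEROS OF THE JOST FUNCTION

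For real $\beta$ with $\varphi(i\beta,\ell)\ne0$, put

$$D(\beta):=\beta+\frac{\varphi'(i\beta,\ell)}{\varphi(i\beta,\ell)}.\tag{3.1}$$

From (2.2) and the evenness of $\varphi$ we get

$$F(i\beta)=i\,e^{-\beta\ell}\varphi(i\beta,\ell)\,D(\beta),\qquad D(-\beta)=D(\beta)-2\beta.\tag{3.2}$$

Dividing (2.4) by $k_1-k_2$ and letting $k_1,k_2\to i\beta$ gives

$$D_\beta(\beta):=\frac{dD}{d\beta}=1+\frac{2\beta}{\varphi(i\beta,\ell)^2}\int_0^\ell dy\,\varphi(i\beta,y)^2.\tag{3.3}$$

At a zero of $F$ we have $\varphi'(k,\ell)=ik\,\varphi(k,\ell)$, and so $\varphi(k,\ell)\ne0$. At an imaginary zero $k=i\kappa$, (3.2) therefore gives

$$\dot F(i\kappa)=e^{-\kappa\ell}\varphi(i\kappa,\ell)\,D_\beta(\kappa),\qquad F(-i\kappa)=-2i\kappa\,e^{\kappa\ell}\varphi(i\kappa,\ell).\tag{3.4}$$

**Proposition 3.1** *For any pair, each bound state is a simple zero $k=i\beta$ with $\beta>0$, and its norming constant satisfies*

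$$g^2:=\Big[\int_0^\infty dy\,\varphi(i\beta,y)^2\Big]^{-1}=\frac{-4i\beta^2}{F(-i\beta)\,\dot F(i\beta)}.\tag{3.5}$$

PROOF: If $F(k)=0$, then (2.4) with $k_1=k$, $k_2=k^*$, and $x=\ell$ becomes

$$(\operatorname{Re}k)\Big[\,|\varphi(k,\ell)|^2+2\operatorname{Im}k\int_0^\ell dy\,|\varphi(k,y)|^2\Big]=0.$$

So a zero in $\mathbf C^+$ has the form $i\beta$. For $y\ge\ell$ we then have $\varphi(i\beta,y)=\varphi(i\beta,\ell)\,e^{-\beta(y-\ell)}$. Hence (3.3) and (3.4) give

$$F(-i\beta)\,\dot F(i\beta)=-4i\beta^2\int_0^\infty dy\,\varphi(i\beta,y)^2\neq0.\qquad∎$$

We now use the positivity of the radius.

**Proposition 3.2** *For the pair attached to $r\in\mathcal A$, the following hold:*

(a) *For real $\beta$, the ratio $\varphi(i\beta,x)/\varphi(0,x)$ is positive and nondecreasing on $[0,\ell]$.*

(b) *If $r'(\ell)\ge0$, there is no bound state, and $-iF(i\beta)>0$ for $\beta>0$.*

(c) *If $r'(\ell)<0$, there is exactly one bound state $i\beta_*$. It satisfies $\dot F(i\beta_*)>0$, and $F(-i\beta)\ne0$ for $0<\beta\le\beta_*$.*

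PROOF: Let $u=\varphi(i\beta,\cdot)$ and $\rho=\varphi(0,\cdot)>0$. By (2.4),

$$\rho^2\,(u/\rho)'=\beta^2\int_0^x dy\,u\rho.$$

Thus $u/\rho$, which starts at $1$, cannot decrease as long as $u$ stays positive. This proves (a).

It follows that $D$ is defined on all of $\mathbf R$ and has the sign of $-iF(i\beta)$. We have $D(0)=r'(\ell)/r(\ell)$, and $D_\beta\ge1$ on $[0,\infty)$ by (3.3). If $r'(\ell)\ge0$, then $D>0$ on $(0,\infty)$. If $r'(\ell)<0$, then $D$ has exactly one positive zero $\beta_*$, and

$$D(-\beta)=D(\beta)-2\beta<0,\qquad 0<\beta\le\beta_*.$$

Now (b) and (c) follow from Proposition 3.1 and (3.4). ∎

The next proposition serves both to remove a bound state, when $\kappa>0$, and to add one, when $\kappa<0$.

**Proposition 3.3** *Let $r\in\mathcal A$, and let $\kappa\ne0$ be real with $F(i\kappa)=0$ and $\dot F(i\kappa)>0$. Then there is a pair with Jost function*

$$\tilde F(k)=\frac{k+i\kappa}{k-i\kappa}\,F(k).\tag{3.6}$$

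*Its regular solution $\tilde\varphi$ satisfies*

$$\tilde\varphi(0,\ell)=\varphi(0,\ell)+\frac{2\kappa}{\varphi(i\kappa,\ell)}\int_0^\ell dy\,\varphi(i\kappa,y)\,\varphi(0,y)=-\varphi(0,\ell)\Big[1+\frac{2r'(\ell)}{\kappa\,r(\ell)}\Big].\tag{3.7}$$

*Moreover, $\tilde\varphi(0,x)>0$ on $[0,\ell]$ if and only if $\tilde\varphi(0,\ell)>0$, and this always holds when $\kappa>0$.*

PROOF: Let $u=\varphi(i\kappa,\cdot)$, which is positive on $[0,\ell]$, and set

$$\Delta(x):=u(\ell)^2+2\kappa\int_x^\ell dy\,u(y)^2.$$

This function is monotone, with $\Delta(\ell)>0$ and $\Delta(0)=u(\ell)^2D_\beta(\kappa)>0$ by (3.3) and (3.4). So it is positive on $[0,\ell]$. On that interval define

$$v:=\frac{2\kappa u}{\Delta},\qquad s:=uv,\qquad I:=\int_0^x dy\,u(y)\,\varphi(k,y),$$

$$\tilde\varphi:=\varphi+vI,\qquad \tilde q:=q+2s'.$$

Since $s=-\Delta'/\Delta$, we have $v'=2\kappa u'/\Delta+sv$, and hence

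$$v''=(q+\kappa^2)v+v\,(u'v+uv')+s'v=(\tilde q+\kappa^2)\,v.$$

By (2.4) we have $u'\varphi-u\varphi'=(k^2+\kappa^2)I$. Differentiating $\tilde\varphi'=\varphi'+s\varphi+v'I$ then gives

$$\tilde\varphi''=(\tilde q-k^2)\varphi-v\,(u'\varphi-u\varphi')+v''I=(\tilde q-k^2)\,\tilde\varphi.$$

Also $\tilde\varphi(k,0)=1$ and $\tilde\varphi'(k,0)=\alpha+s(0)$. Thus $\tilde\varphi$ is the regular solution on $[0,\ell]$ for the pair $(\tilde q,\alpha+s(0))$, where $\tilde q$ is extended by zero.

At $x=\ell$ we have $u'=-\kappa u$, and therefore

$$v=\frac{2\kappa}{u},\qquad s=2\kappa,\qquad v'=\kappa v,\qquad vI=-\frac{2\kappa\,(\kappa\varphi+\varphi')}{k^2+\kappa^2}.$$

Setting $k=0$ yields (3.7). For general $k$ we obtain, still at $x=\ell$,

$$k\tilde\varphi+i\tilde\varphi'=(k+2i\kappa)\varphi+i\varphi'-\frac{2\kappa(\kappa\varphi+\varphi')}{k-i\kappa}=\frac{k+i\kappa}{k-i\kappa}\,(k\varphi+i\varphi'),$$

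which is (3.6).

Finally, take $k=0$, so that $I\ge0$. Then

$$\big(\Delta\,\tilde\varphi/\varphi\big)'=\big(\Delta+2\kappa I\,u/\varphi\big)'=2\kappa I\,(u/\varphi)'.$$

By Proposition 3.2(a), the function $\Delta\tilde\varphi/\varphi$ is monotone. It is positive at $x=0$, so it is positive throughout exactly when it is positive at $x=\ell$. For $\kappa>0$, the middle expression in (3.7) is positive. ∎

## 4. THE INVERSE PROBLEM

Consider a pair with at most one bound state. Let $i\beta$ be that bound state and $g$ its norming constant, with $g=0$ if there is none. Put $W(k):=k^2/|F(k)|^2-1$ and

$$G(x,y):=\frac2\pi\int_0^\infty dk\,W(k)\cos kx\,\cos ky+g^2\cosh\beta x\,\cosh\beta y.\tag{4.1}$$

By (2.6), $W$ is bounded and square integrable. Here and below, cosine transforms are taken in the $L^2$ sense.

**Proposition 4.1** *For each $x>0$, the Gel'fand-Levitan equation*

$$h(x,y)+G(x,y)+\int_0^x dz\,h(x,z)\,G(z,y)=0,\qquad 0<y<x,\tag{4.2}$$

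*has exactly one solution $h(x,\cdot)\in L^2(0,x)$, and*

$$\varphi(k,x)=\cos kx+\int_0^x dy\,h(x,y)\cos ky.\tag{4.3}$$

*In particular, $W$, $\beta$, and $g$ determine the pair.*

PROOF: Fix $x$. For any $h(x,\cdot)\in L^2(0,x)$, let $\chi(k)$ denote the right-hand side of (4.3). By Fourier inversion and Parseval's identity, the left-hand side of (4.2) equals

$$\frac2\pi\int_0^\infty dk\,\big[(1+W(k))\,\chi(k)-\cos kx\big]\cos ky+g^2\chi(i\beta)\cosh\beta y.\tag{4.4}$$

Let $d$ be the difference of two solutions, and put $\hat d(k)=\int_0^x dy\,d(y)\cos ky$. Subtracting the two expressions (4.4) and taking the inner product with $d$ gives

$$\frac2\pi\int_0^\infty dk\,(1+W)\,|\hat d(k)|^2+g^2|\hat d(i\beta)|^2=0.$$

Since $1+W>0$ for $k>0$, we get $d=0$.

For existence we use the Paley-Wiener theorem [12, Theorem 19.3]: an entire function that is $O(e^{x|k|})$ and square integrable on $\mathbf R$ is the Fourier transform of a function in $L^2(-x,x)$. By (2.5), this applies to the even function $\varphi(k,x)-\cos kx$. Hence (4.3) holds for some $h(x,\cdot)\in L^2(0,x)$. It remains to show that (4.4) vanishes when $\chi=\varphi(\cdot,x)$.

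Consider

$$\Phi(k):=\frac{k\,f(k,x)}{F(k)}-e^{ikx}.$$

By (2.3), its even part on $\mathbf R$ is $(1+W)\varphi-\cos kx$. Its only possible pole with $\operatorname{Im}k\ge0$ is $i\beta$. There (2.3) gives $f(i\beta,x)=-2i\beta\,\varphi(i\beta,x)/F(-i\beta)$, so by (3.5) the residue is $\tfrac i2\,g^2\varphi(i\beta,x)$.

For $0<y<x$, (2.6) shows that $\Phi(k)\cos ky=O(e^{-(x-y)\operatorname{Im}k}/|k|)$ in the upper half plane. The integrals over large semicircles therefore tend to zero, and

$$\lim_{R\to\infty}\frac1\pi\int_{-R}^R dk\,\Phi(k)\cos ky=-g^2\varphi(i\beta,x)\cosh\beta y.$$

The left-hand side is the first term of (4.4) for almost every $y$. So (4.4) vanishes. ∎

We now describe the reconstruction of [2]. The data $|P(k,\ell)|$ give $P_\infty$ and $W(k)=|P(k,\ell)|^2/P_\infty^2-1$. We say that a pair *fits the data* if its Jost function satisfies the first equality in (2.7). Define

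$$F^\circ(k):=k\,\exp\Big(\frac{-1}{\pi i}\int_{-\infty}^\infty dt\,\frac{\log\big(|P(|t|,\ell)|/P_\infty\big)}{t-k}\Big),\qquad k\in\mathbf C^+.\tag{4.5}$$

We will see that $F^\circ$ extends to an entire function. The *eligible resonances* [3] are the points $-i\beta$ with

$$\beta>0,\qquad F^\circ(-i\beta)=0,\qquad \dot F^\circ(-i\beta)>0.$$

List their $\beta$-values as $\beta_1<\beta_2<\cdots$, and let $M$ be their number, which may be zero or infinite. Put

$$F_j(k):=\frac{k-i\beta_j}{k+i\beta_j}\,F^\circ(k),\qquad g_j^2:=\frac{4i\beta_j^2}{F^\circ(i\beta_j)\,\dot F^\circ(-i\beta_j)}.\tag{4.6}$$

Let $\varphi^\circ$ be obtained from (4.1)–(4.3) with $g=0$, and let $\varphi_j$ be obtained with $(\beta,g)=(\beta_j,g_j)$. Inserting these in (2.8) gives the *candidates* $r^\circ$ and $r_j$. We call $r_j$ *admissible* if $\varphi_j(0,x)>0$ on $[0,\ell]$. An inadmissible candidate is understood as $\varphi_j(0,x)$ up to a constant factor. All these objects depend only on the data.

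**Theorem 4.2** *Let $|P(k,\ell)|$, $k>0$, be the absolute pressure of a radius $r\in\mathcal A$. Then $F^\circ$ is entire, the equations defining $\varphi^\circ$ and $\varphi_j$ are uniquely solvable, and the following hold:*

(a) *Exactly one pair without bound states fits the data. It has Jost function $F^\circ$ and regular solution $\varphi^\circ$. The candidate $r^\circ$ lies in $\mathcal A$, has $(r^\circ)'(\ell)\ge0$, and produces the given absolute pressure. If $r'(\ell)\ge0$, then $r=r^\circ$.*

(b) *Exactly $M$ pairs with one bound state fit the data. The $j$th has Jost function $F_j$, norming constant $g_j$, and regular solution $\varphi_j$. No two of the candidates $r^\circ,r_1,r_2,\dots$ are proportional.*

(c) *The admissibility of $r_j$ is equivalent to $\varphi_j(0,\ell)>0$, and also to each of the inequalities*

$$2\beta_j\int_0^\ell dy\,\varphi^\circ(0,y)\,\varphi^\circ(i\beta_j,y)<\varphi^\circ(0,\ell)\,\varphi^\circ(i\beta_j,\ell),\tag{4.7}$$

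$$\beta_j<\frac{2\,(r^\circ)'(\ell)}{r^\circ(\ell)}.\tag{4.8}$$

*An admissible $r_j$ lies in $\mathcal A$, has $r_j'(\ell)<0$, and produces the given absolute pressure. Only $r_1$ can be admissible.*

(d) *If $r'(\ell)<0$, then $M\ge1$ and $r=r_1$.*

PROOF: Let $F$ be the Jost function of $r$. Suppose that an entire function $E$ has no zeros in $\mathbf C^+$, is $k+O(1)$ for $\operatorname{Im}k\ge0$, and satisfies $|E|=|F|$ on $\mathbf R$. We claim that $E=F^\circ$.

Indeed, a branch $L$ of $\log(E(k)/k)$ is $O(1/k)$ at infinity and has at worst a logarithmic singularity at $0$. For $k\in\mathbf C^+$, Cauchy's theorem gives

$$\int_{\mathbf R}dt\,\frac{L(t)}{t-k}=2\pi i\,L(k),\qquad \int_{\mathbf R}dt\,\frac{L(t)}{t-k^*}=0.$$

Adding the conjugate of the second equality to the first, and using (2.7), shows that $E$ is given by (4.5).

(a) If $r'(\ell)\ge0$, take the pair of $r$. Otherwise apply Proposition 3.3 with $\kappa=\beta_*$. By Proposition 3.2, in either case we get a pair that fits the data, has no bound states, and has a zero-energy regular solution positive on $[0,\ell]$.

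Its Jost function is $F^\circ$ by the claim, so $F^\circ$ is entire. By Proposition 4.1, its regular solution is $\varphi^\circ$, and no other pair without bound states fits the data. Proposition 2.1 shows that $r^\circ\in\mathcal A$ produces the given absolute pressure, and that $r=r^\circ$ when $r'(\ell)\ge0$. Proposition 3.2(c) rules out $(r^\circ)'(\ell)<0$.

(b) For each $j$, Proposition 3.3 applied to $r^\circ$ with $\kappa=-\beta_j$ gives a pair with Jost function $F_j$. It fits the data, and its only bound state is $i\beta_j$.

Conversely, take any pair that fits the data and has a single bound state $i\beta$. Let $\tilde F$ be its Jost function. The claim gives

$$\frac{k+i\beta}{k-i\beta}\,\tilde F(k)=F^\circ(k).$$

Hence $F^\circ(-i\beta)=0$, and (3.5) becomes

$$0<g^2=\frac{4i\beta^2}{F^\circ(i\beta)\,\dot F^\circ(-i\beta)}.$$

Since $-iF^\circ(i\beta)>0$ by Proposition 3.2(b), we get $\dot F^\circ(-i\beta)>0$. So $\beta=\beta_j$ and $g=g_j$ for some $j$. By Proposition 4.1 the regular solution is $\varphi_j$, which determines the pair.

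Any nonzero multiple $\rho$ of a zero-energy regular solution has isolated zeros. It therefore determines its pair through $q=\rho''/\rho$ on $(0,\ell)$ and $\alpha=\rho'(0)/\rho(0)$. The Jost functions $F^\circ,F_1,F_2,\dots$ are distinct, so no two candidates are proportional.

(c) The equivalences follow from (3.7) and the last assertion of Proposition 3.3, applied to $r^\circ$ with $\kappa=-\beta_j$.

If $r_j$ is admissible, then by Proposition 2.1 it lies in $\mathcal A$ and produces the given absolute pressure. It has the bound state $i\beta_j$, so Proposition 3.2 shows that $r_j'(\ell)<0$ and that $F_j(-i\beta)\ne0$ for $0<\beta<\beta_j$. For $j>1$, however, (4.6) gives $F_j(-i\beta_1)=0$. Hence $j=1$.

(d) If $r'(\ell)<0$, the pair of $r$ has exactly one bound state and fits the data. By (b) and (2.8), $r=r_j$ for some $j$. By (c), $j=1$. ∎

**Corollary 4.3** *At most two radii in $\mathcal A$ share the same absolute pressure at the lips. That pressure, together with the sign of $r'(\ell)$, determines $r$.*

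## 5. AN EXAMPLE

The conical tract of Example 6.1 in [2] shows that the number two in Corollary 4.3 cannot be lowered.

**Example 5.1** Let $a>0$, and let $r$ be proportional to $1+ax$. Then $q=0$ and $F^\circ(k)=k+ia$, so $M=1$, $\beta_1=a$, and $g_1^2=2a$. The Jost function $F_1(k)=k-ia$ belongs to the pair $(0,-a)$, which gives $\varphi_1(0,x)=1-ax$.

Criterion (4.8) reads $a<2a/(1+a\ell)$, that is, $a\ell<1$. This is exactly the condition for $1-ax$ to be positive on $[0,\ell]$. When it holds, a widening cone and a narrowing cone produce the same absolute pressure $P_\infty k/\sqrt{k^2+a^2}$, and by Theorem 4.2 no other radius does.
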